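\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf On Smoothness up to the Boundary of Solutions to the
Navier-Stokes Equations with a Pressure-Weighted $L_{3,\infty}$-Bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.6cm}
\noindent{\bf Abstract} The $L_{3,\infty}$ regularity theorem for the
three-dimensional Navier-Stokes equations remains true, up to a curved
no-slip boundary, if $|v|^3$ is multiplied by $\min\{1,p^*/|v|^2\}^s$, where
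$p^*$ is the maximal function of the pressure and $s<4$. Regularity also
follows from the scale-invariant end point condition on $p/(1+|v|)^\theta$,
for any $0\le\theta<5/4$. No smallness is assumed.

\vspace{.4cm}
\noindent{\bf Mathematical subject classification}: 35Q30, 35B65, 76D05.

\noindent{\bf Key Words}: Navier-Stokes equations, pressure-velocity criteria,
regularity at the boundary, interaction Morawetz estimate.

\section{Introduction}

This paper is concerned with the question of which part of the $L_3$-norm of
the velocity is responsible for a singularity of a viscous incompressible flow.
Roughly, our answer is that fast fluid may be discounted wherever its pressure
is small compared with $|v|^2$.

Escauriaza, Seregin, and \v Sver\'ak \cite{ESS} proved that solutions of class
$L_{3,\infty}=L_\infty(L_3)$ are smooth. Seregin \cite{S} extended this up to
a flat boundary, and Mikhailov and Shilkin \cite{MS} up to a curved one. The
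theorem has since been given versions along a sequence of times \cite{S12,AB},
in Besov spaces \cite{GKP}, and in quantitative form \cite{T,DE}. All of them
assume that a critical norm of the velocity is bounded.

Other criteria involve the pressure, see \cite{BG,KL,SS}, or its ratio to the
velocity. The latter were introduced by Beir\~ao da Veiga \cite{B1,B2}, and
their scale-invariant form is
\begin{equation}\label{pv}
\frac p{(1+|v|)^\theta}\in L_l(L_m),\qquad \frac2l+\frac3m=2-\theta .
\end{equation}
The published results on (\ref{pv}) that we know of, see \cite{BY} and the
references there, require $\theta\le1$, and they reach $l=\infty$ only for small
norms. For $\theta>1$, they impose more than scaling suggests, see \cite{Z}.
The value $\theta=1$ is the natural limit of the energy method, since there the
work of the pressure just balances the dissipation given by the Sobolev
inequality.

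We pass this limit by using the convective term. Fluid with small pressure
moves almost freely, so parts with different velocities separate. As a result,
a region of volume $X$ moving with unit speed decays in a time of about
$X^{1/2}$, while diffusion alone needs $X^{2/3}$. The rigorous form of this
statement is Lemma \ref{disp}, an interaction estimate for level sets of $|v|$.
It leads to a bound for $v$ in weak $L_3$. After that, we show that a suitable
blow-up limit vanishes at the final time and apply backward uniqueness.

Several tools are borrowed. Truncations of $|v|$ were used in \cite{B1,V}. The
functional in Lemma \ref{disp} is modelled on the interaction Morawetz
functional of \cite{CKSTT}, and decay enhanced by convection is known for
scalar equations \cite{EVZ}. Testing the pressure equation with $|x|$ is an
idea from \cite{SS}. The last step is that of \cite{ESS,S}.

Let $\Om\subset\R^3$ be a bounded domain with smooth boundary and let
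$0\in\overline\Om$. For $z_0=(x_0,t_0)$, we put
$$\Om(x_0,r)=\Om\cap B(x_0,r),\qquad
Q(z_0,r)=\Om(x_0,r)\times]t_0-r^2,t_0[,$$
and $Q(r)=Q(0,r)$, $Q=Q(1)$. Following \cite{S3,SSS}, we call $v$ and $p$ a
suitable weak solution in $Q$ if
$$v\in L_{2,\infty}(Q)\cap W^{1,0}_{2,2}(Q)\cap W^{2,1}_{\frac98,\frac32}(Q),
\qquad p\in L_{\frac32}(Q)\cap W^{1,0}_{\frac98,\frac32}(Q),$$
\begin{equation}\label{ns}
\pa_tv+v\cdot\na v-\Delta v+\na p=0,\qquad \Div v=0,\qquad v|_{\pa\Om}=0,
\end{equation}
and the local energy inequality holds, with cut-off functions that need not
vanish on $\pa\Om$. We denote by $p^*(\cdot,t)$ the Hardy-Littlewood maximal
function of $p(\cdot,t)$ extended by zero. Our result is the following.

\begin{theorem}\label{main}
Let $v$ and $p$ be a suitable weak solution in $Q$. Suppose that either
\begin{equation}\label{A}
\esssup_{-1<t<0}\int\limits_{\Om(0,1)}|v|^3
\min\Big\{1,\frac{p^*}{|v|^2}\Big\}^s dx<\infty
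\quad\text{for some } 0\le s<4,
\end{equation}
or
\begin{equation}\label{B}
\frac p{(1+|v|)^\theta}\in L_{\frac3{2-\theta},\infty}(Q)
\quad\text{for some } 0\le\theta<\frac54 .
\end{equation}
Then $v$ is H\"older continuous on $\overline{Q(1/2)}$.
\end{theorem}

Condition (\ref{A}) becomes weaker as $s$ grows. For $s=0$, it is the
hypothesis of \cite{ESS,S,MS}, and for $s=3/2$ it follows from
$p\in L_{3/2,\infty}$. Condition (\ref{B}) is (\ref{pv}) with $l=\infty$. The
parameters are related by $s=3/(2-\theta)$, so the limit of the energy method is
$s=3$. Interior points are included in the theorem.

We do not treat $s\ge4$. Here is a heuristic reason for this exponent. A jet of
unit thickness and speed $U\gg1$ has viscous length $U$, and a pressure of size
$U$ can bend it into a loop. The corresponding integral is of order $U^{4-s}$.

\section{Notation and preliminary results}

By $L_{m,n}(\om\times I)$ we mean $L_n(I;L_m(\om))$, with norm
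$\|\cdot\|_{m,n,\om\times I}$. The space $W^{1,0}_{m,n}$ consists of $w$ with
$w,\na w\in L_{m,n}$, and $W^{2,1}_{m,n}$ of those for which also
$\na^2w,\pa_tw\in L_{m,n}$. The letter $c$ stands for absolute constants.
Constants $C$ may depend on $\Om$, on fixed exponents, and on the given
solution. They never depend on the levels $\la,\mu$, the number $X$, the radii
$r$, or the time intervals that vary below.

Consider the Stokes system
\begin{equation}\label{st}
\pa_tw-\Delta w+\na\pi=f,\qquad\Div w=0,\qquad w|_{\pa\Om}=0 .
\end{equation}

\begin{lemma}[\cite{GS}]\label{coer}
Let $1<a,l<\infty$, $|I|\le1$, and $f\in L_{a,l}(\Om\times I)$. System
(\ref{st}) has a unique solution in $W^{2,1}_{a,l}\times W^{1,0}_{a,l}$ with
zero initial data and $\int_\Om\pi\,dx=0$, and
$$\|\pa_tw\|_{a,l}+\|\na^2w\|_{a,l}+\|\na\pi\|_{a,l}\le C\|f\|_{a,l}.$$
\end{lemma}
We say that this solution is generated by $f$. If $a<3$, then also
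$\|\pi(\cdot,t)\|_{3a/(3-a)}\le C\|\na\pi(\cdot,t)\|_a$. Both estimates are
invariant under dilations.

A cylinder $Q(z_0,r)$ is called standard if either $B(x_0,r)\subset\Om$, or
$x_0\in\pa\Om$ and $r\le r_\Om$, where $r_\Om>0$ is small.

\begin{lemma}\label{loc}
Let $w\in W^{2,1}_{9/8,3/2}$ and $\pi\in W^{1,0}_{9/8,3/2}$ satisfy (\ref{st})
in a standard cylinder $Q(z_0,r)$, with $f\in L_{m,3/2}$ and $9/8\le m<\infty$.
Then $w\in W^{2,1}_{m,3/2}$ and $\pi\in W^{1,0}_{m,3/2}$ in $Q(z_0,r/2)$. After
scaling to $r=1$, these two norms are at most $C(\Om,m)$ times the sum of the
three norms in the hypothesis.
\end{lemma}
\textsc{Proof} This is known, see \cite{S1,SSS}, and we recall the argument.
Let $r=1$ and suppose the conclusion holds with an exponent $a$. Take a cut-off
function $\chi$, and let $\beta$ be the Bogovskii solution of
$\Div\beta=w\cdot\na\chi$. The sets $\Om(x_0,r')$, $1/2\le r'\le1$, are
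uniformly star-shaped with respect to balls. The pair $\chi w-\beta$, $\chi\pi$
solves (\ref{st}) in the whole domain. By the Sobolev embedding, its force
lies in $L_{a_1,3/2}$ whenever $a_1\le m$ and $1/a_1>1/a-1/3$. Lemma \ref{coer}
gives the conclusion with $a_1$ in a smaller cylinder. Finitely many steps
lead from $9/8$ to $m$. Lemma \ref{loc} is proved.

\medskip
A point with $x\in\overline\Om\cap B(0,1)$ and $-1<t\le0$ is regular if $v$ is
H\"older continuous in a relative neighborhood of it, and singular otherwise.
For the next lemma, see \cite{CKN} and \cite[Lemma 2.2]{ESS} in the interior,
and \cite{S3,SSS} at the boundary.

\begin{lemma}\label{eps}
The singular set of a suitable weak solution has zero one-dimensional parabolic
Hausdorff measure. There is $\varepsilon_0>0$ such that $z_0$ is regular
whenever
$$Y(z_0,r)\equiv\frac1{r^2}\int\limits_{Q(z_0,r)}(|v|^3+|p|^{3/2})\,dz
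<\varepsilon_0$$
for a standard cylinder. If, moreover, $B(x_0,r)\subset\Om$, then
$|\na^jv|\le c_jr^{-1-j}$ in $Q(z_0,r/2)$ for all $j\ge0$.
\end{lemma}
Lemmas \ref{loc} and \ref{eps} also hold in a half space, with no restriction
on $r$. We take $\varepsilon_0$ to be valid in both settings.

\begin{lemma}[{\cite[Theorems 5.1 and 4.1]{ESS}}]\label{bu}
Let $\xi$, $\na\xi$, $\na^2\xi$, $\pa_t\xi$ be bounded in $G\times]t',t''[$ and
let $|\pa_t\xi-\Delta\xi|\le C(|\xi|+|\na\xi|)$ there. Then $\xi\equiv0$ in each
of the following cases:

(i) $G$ is a half space and $\xi(\cdot,t'')=0$;

(ii) $G$ is a ball and $\xi$ vanishes in a smaller concentric ball for all $t$.
\end{lemma}

We now fix the setting of Sections 3--5. Suppose that Theorem \ref{main} fails,
so that $\overline{Q(1/2)}$ contains a singular point, with spatial position
$x_*$. We use a localization from \cite{NP}. By Lemma \ref{eps}, the values of
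$|x-x_*|$ and of $t$ on the singular set form null sets. So there are
$0<R_1<R_2<R_3<1/4$ and $t_*\in]-1/2,-1/4[$ such that, with
$\om_i=\Om(x_*,R_i)$, all points of
\begin{equation}\label{shell}
\big(\overline\Om\cap\{R_1\le|x-x_*|\le R_3\}\big)\times[t_*,0]
\quad\text{and}\quad\overline\om_3\times\{t_*\}
\end{equation}
are regular. Let $|v|<\la_0$ on these sets. There is a first time after $t_*$
at which $\overline\om_1$ contains a singular point. We move that point to the
origin of space-time and keep the notation. Thus $0\in B(x_*,R_1)$, the origin
is singular, and $v$ is continuous on $\overline\om_3\times[t_*,0[$.

Let $f=-\one_{\om_3}v\cdot\na v$ for $t_*<t<0$, and let $w,\pi$ be generated by
$f\in L_{9/8,3/2}$ and extended by zero to $t<t_*$. The pair
$\widetilde v=v-w$, $\widetilde p=p-\pi$ solves (\ref{st}) in $\om_3$. Its force
is zero for $t>t_*$ and is square integrable shortly before $t_*$. By Lemma
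\ref{loc} and a covering,
\begin{equation}\label{rem}
\widetilde v\in W^{2,1}_{2,\frac32},\qquad \na\widetilde p\in L_{2,\frac32},
\qquad\widetilde p\in L_{6,\frac32}\qquad\text{in }\om_2\times]t_*,0[ .
\end{equation}
In particular, $v\in W^{2,1}_{2,3/2}$ and $p\in W^{1,0}_{2,3/2}$ in
$\om_2\times]t_*,t_1[$ for every $t_1<0$. This justifies the chain rules used
below.

Either hypothesis of the theorem implies that, for some $3<s<4$ and $M<\infty$,
\begin{equation}\label{H}
\int\limits_{\om_3}|v|^3\min\Big\{1,\frac{|p|}{|v|^2}\Big\}^sdx\le M
\qquad\text{for a.a. }t .
\end{equation}
Indeed, we may increase $s$, we have $|p|\le p^*$, and
$|v|^3(|p|/|v|^2)^{\sigma}=(|p|/|v|^\theta)^{\sigma}$ for
$\sigma=3/(2-\theta)$. Sections 3 and 4 use only (\ref{H}). We put
$$\alpha=1-2/s\in\,]1/3,1/2[ .$$

\section{Estimates for level sets of the velocity}

Level sets of $|v(\cdot,t)|$ are taken in $\om_3$. For $\la>0$, define the
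following functions of $t$:
$$N_\la=1+\la^3|\{|v|>\la\}|,\qquad n_\la=\la^3|\{\la<|v|\le2\la\}|,$$
$$D_\la=\int\limits_{\{|v|>\la\}}|\na v|^2dx,\qquad
e_\la=\int\limits_{\om_3}\int\limits_0^{|v|}\sigma\,\psi(\sigma/\la)\,
d\sigma\,dx,$$
where $\psi(\sigma)=\min\{(\sigma-1)_+,1\}$, and
$$b_\la=\inf_{K\ge256\la^2}\Big\{K^2\la^{-3}+
\int\limits_{\om_2\cap\{|p|>K,\ |v|<16\la\}}|v||\na p|\,dx\Big\}.$$
The inner integral in $e_\la$ lies between $\frac12(|v|-\la)_+^2$ and
$(|v|-\la)_+^2$. Hence
\begin{equation}\label{e}
\frac{\la^2}2|\{|v|>2\la\}|\le e_\la\le\int\limits_{\{|v|>\la\}}|v|^2dx
\le4\sum_{k\ge0}\frac{n_{2^k\la}}{2^k\la}.
\end{equation}
For $\la\ge2\la_0$, the Sobolev inequality for $(|v|-\la/2)_+$ gives
\begin{equation}\label{sob}
\|v\one_{\{|v|>\la\}}\|_6^2\le cD_{\la/2},\qquad
\la N_\la^{1/3}\le c(\la+D_{\la/2}).
\end{equation}

Let $p_K=\max\{-K,\min\{p,K\}\}$, so that
$\na(p-p_K)=\one_{\{|p|>K\}}\na p$ and
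$$|p_K|\le\min\{|p|,|v|^2\}+K\one_{\{|p|>|v|^2\}}.$$
On $\{\la<|v|<16\la\}$, by (\ref{H}), the first term on the right has
$L_s$-norm at most $C\la^{2-3/s}$, and the second is supported on a set of
measure at most $M\la^{-3}$. Suppose that $0\le\zeta\le1$ and that $\zeta$
vanishes outside $\{\la<|v|<16\la\}$. Since $\zeta^{2/\alpha}\le\zeta^4$,
H\"older's inequality yields
\begin{equation}\label{pK}
\int\zeta^2p_K^2\,dx\le C\la\Big(\la^3\int\zeta^4dx\Big)^\alpha+CK^2\la^{-3}.
\end{equation}

\begin{lemma}\label{bl}
Let $1<a\le3/2$ and let $p=p_1+p_2$ in $\om_2$. Put
$$P_1=\|\na p_1\|_{a,\om_2}+\|p_1\|_{\frac{3a}{3-a},\om_2},\qquad
P_2=\|\na p_2\|_{2,\om_2}+\|p_2\|_{6,\om_2}.$$
Then $b_\la\le C(\la+\la^{3/a-2}P_1+\la^{-1}P_2^{4/3})$ for a.a. $t$.
\end{lemma}
\textsc{Proof} The natural scaling preserves (\ref{H}), so we may take $\la=1$.
On $G=\om_2\cap\{|p|>K,\ |v|<16\}$, we have $|p|>|v|^2$. Therefore
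$\|v\|_{m,G}\le C$ for all $m\ge3$, and $\|v\|_{2,G}\le C|G|^{1/6}$. By
Chebyshev's inequality, $|G|\le1+(2P_1/K)^3+(2P_2/K)^6$. So
$$\int\limits_G|v||\na p|\,dx\le CP_1+CP_2|G|^{1/6}\le C(P_1+P_2+P_2^2/K).$$
It remains to take $K=256+P_2^{2/3}$. Lemma \ref{bl} is proved.

\begin{lemma}\label{en}
For $\la\ge\la_0$, we have $e_\la(t_*)=0$ and
$$e_\la'+D_{2\la}\le Ch_\la,\qquad
h_\la\equiv\la N_\la^\alpha+b_\la+\la^{-1}\int\limits_{\om_3}|p|^{3/2}dx .$$
\end{lemma}
\textsc{Proof} Write $\psi$ for $\psi(|v|/\la)$ and let $S=\{\la<|v|<2\la\}$.
Testing (\ref{ns}) with $\psi v$, we get
\begin{equation}\label{en1}
e_\la'+\int\psi|\na v|^2dx+\int\limits_S\frac{|v|}\la\big|\na|v|\big|^2dx
=\int p\Div(\psi v)\,dx,
\end{equation}
where $\Div(\psi v)=\la^{-1}\one_S\,v\cdot\na|v|$. The contribution of $p_K$ is
at most the third term on the left plus $\int_Sp_K^2dx$, and (\ref{pK}) applies
to the latter.

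For $p-p_K$, take $\chi\in C_0^\infty(B(x_*,R_2))$ with $0\le\chi\le1$ and
$\chi=1$ on $\om_1$. As $\Div v=0$ and $v|_{\pa\Om}=0$,
$$\int(p-p_K)\Div(\psi v)\,dx=\int(1-\psi)\,v\cdot
\big[\chi\na(p-p_K)+(p-p_K)\na\chi\big]dx .$$
The first part is bounded by the integral in the definition of $b_\la$. In the
second, $|v|\le\la_0$ and $|p-p_K|\le|p|^{3/2}/\la$. We take the infimum over
$K$. Lemma \ref{en} is proved.

\medskip
The convective term drops out of (\ref{en1}). In the next lemma it supplies the
positive term.

\begin{lemma}\label{disp}
Let $\la\ge\la_0$, $X\ge2$, and $\gamma\in\{0,1/6\}$. Suppose that
$N_\la\le1+X$ on an interval $J\subset]t_*,0[$. Then
$$\int\limits_J\frac{\la\,n_{4\la}}{N_\la^{(1+\gamma)/2}}\,dt\le
C\log X\Big[\frac X\la+\int\limits_J
\big(D_\la+\la N_\la^{\alpha-\gamma}+b_\la\big)dt\Big].$$
\end{lemma}
\textsc{Proof} Again let $\la=1$. Fix $\zeta\in C_0^\infty(]1,16[)$ with
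$0\le\zeta\le1$ and $\zeta=1$ on $[2,8]$. Put
$$\rho=\zeta^4(|v|),\qquad j=\rho v,\qquad V=1+\int\rho\,dx,\qquad
g=D_1+V^\alpha+b_1 .$$
We extend $\rho$ and $j$ by zero to $\R^3$. Note that $V\le N_1$ and
$g\ge V^{1/3}$.

Let $G(v)$ be $\rho$ or a component of $j$. Then $|G'|\le c\zeta^3$,
$|G''|\le c\zeta^2$, and, for any $K$,
\begin{align*}
\pa_tG+\Div(Gv)={}&\Div\big(\na G-p_KG'(v)\big)-G''(v)v_{,i}\cdot v_{,i}\\
&+p_K\Div G'(v)-G'(v)\cdot\na(p-p_K).
\end{align*}
At each time, choose $K$ so that the infimum in $b_1$ is attained up to a factor
of two. By (\ref{pK}), $\int\zeta^2p_K^2dx\le Cg$. So the last three terms have
$L_1$-norm at most $Cg$, and $\na G-p_KG'$ has $L_1$-norm at most
$C(Vg)^{1/2}$. Thus, for bounded Lipschitz $\varphi$,
\begin{equation}\label{bal}
\Big|\int\varphi\,\big(\pa_tG+\Div(Gv)\big)dx\Big|\le
Cg\|\varphi\|_\infty+C(Vg)^{1/2}\|\na\varphi\|_\infty .
\end{equation}
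In particular, $|V'|\le Cg$.

For $r>0$, let $\phi_r(x)=(r^2+|x|^2)^{1/2}$ and
$${\cal M}_r=2\iint j(x)\cdot\na\phi_r(x-y)\,\rho(y)\,dx\,dy,\qquad
|{\cal M}_r|\le cV^2 .$$
To differentiate ${\cal M}_r$, we apply (\ref{bal}) with $\varphi$ equal to
convolutions of $\na\phi_r$ with $\rho$ and with $j$. Since $|\na\phi_r|\le1$,
$|\na^2\phi_r|\le c/|x|$, and $0\le\rho\le1$, these functions satisfy
$\|\varphi\|_\infty\le cV$ and $\|\na\varphi\|_\infty\le cV^{2/3}$. The error is
at most $C(Vg+V^{7/6}g^{1/2})\le CVg$. We symmetrize the transport terms in $x$
and $y$. With $d=v(x)-v(y)$, this gives
$${\cal M}_r'\ge\iint\rho(x)\rho(y)\,d\cdot\na^2\phi_r(x-y)\,d\;dx\,dy-CVg .$$

Let $S'=\{4<|v|\le8\}$, $S''=\{2<|v|<3\}$, and
$$H_r=\frac1r\,\big|\{(x,y)\in S'\times S''\,:\,|x-y|\le r\}\big| .$$
The matrix $\na^2\phi_r$ is positive, and its eigenvalues are at least $1/(3r)$
in $B(0,r)$. On $S'\times S''$, we have $\rho(x)\rho(y)=1$ and $|d|\ge1$. Hence
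${\cal M}_r'\ge H_r/3-CVg$, and so
$$\big({\cal M}_rV^{-1-\gamma}\big)'\ge\tfrac13H_rV^{-1-\gamma}-CgV^{-\gamma}.$$
Integration over $J$ shows that, for every $r$,
\begin{equation}\label{mor}
\int\limits_JH_rV^{-1-\gamma}dt\le
C\Big[X+\int\limits_J(D_1+N_1^{\alpha-\gamma}+b_1)\,dt\Big].
\end{equation}

It remains to bound $|S'|$ in terms of $H_r$. The function
$\min\{(|v|-2)_+,1\}$ has compact support and equals one on $S'$. Its gradient
vanishes a.e. outside $S''$. Representing this function through its gradient
and integrating over $S'$, we find
$$|S'|\le c\int\limits_{S'}\int\limits_{S''}
\frac{|\na v(y)|}{|x-y|^2}\,dy\,dx .$$
By the Cauchy-Schwarz inequality, the pairs with $r/2<|x-y|\le r$ contribute at
most $cr^{-2}(rH_r)^{1/2}(r^3D_1)^{1/2}=c(H_rD_1)^{1/2}$. Since $|S'|\le X$, the
pairs with $|x-y|\le1$ or $|x-y|>X$ contribute at most
$c\int_{S''}|\na v|\,dy\le c(VD_1)^{1/2}$. Consequently,
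$$|S'|\,V^{-(1+\gamma)/2}\le c(1+D_1)+
c\sum_{r=2^k\in[2,2X]}\big(H_rV^{-1-\gamma}+D_1\big).$$
We integrate in time and use (\ref{mor}), $V\le N_1$, and $n_4=64|S'|$. Lemma
\ref{disp} is proved.

\section{The weak $L_3$-estimate}

\begin{pro}\label{weak}
There is $X\ge2$ such that
\begin{equation}\label{X}
\la^3|\{|v(\cdot,t)|>\la\}|\le X,\qquad
\int\limits_JD_\la\,dt\le\frac X\la+X^{1/2}\la|J|
\end{equation}
for all $\la>0$, all $t\in]t_*,0[$, and all intervals $J\subset]t_*,0[$.
\end{pro}

We first derive a decomposition of the solution from (\ref{X}). Suppose that
(\ref{X}) holds on $]t_*,t_1[$, where $t_1\le0$. A subinterval $I$ of
$]t_*,t_1[$ is called a $\la$-interval if
$$|I|\le T\equiv X^{1/2}\la^{-2}.$$
Let $\tau$ be its right end. We split the force $f$ of Section 2 as
$$f_1=f\,\one_{\{|v|>\la\}}\one_{]\tau-2T,\tau[}(t),\qquad f_2=f-f_1,$$
and let $w_i,\pi_i$ be generated by $f_i$. By (\ref{e}), (\ref{sob}), and
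(\ref{X}), for $\la\ge2\la_0$,
\begin{equation}\label{f1}
\|f_1\|_{1,2}+\|f_1\|_{\frac32,1}\le cX/\la .
\end{equation}

\begin{lemma}\label{low}
The norms of $\pa_tw_2$, $\na^2w_2$, and $\na\pi_2$ in $L_2(\Om\times I)$ do not
exceed $CX^{7/12}\la^{1/2}$.
\end{lemma}
\textsc{Proof} If $|J|\le2X^{1/2}\mu^{-2}$, then (\ref{X}) at the levels
$2^{-k}\mu$, $k\ge0$, gives
\begin{equation}\label{lo}
\int\limits_JD_\mu\,dt\le\frac{3X}\mu,\qquad
\int\limits_J\int\limits_{\{|v|\le\mu\}}|f|^2dx\,dt\le c\mu X .
\end{equation}
By Lemma \ref{coer}, the part of $f_2$ with $\tau-2T<t<\tau$ contributes at most
$C(\la X)^{1/2}$.

The earlier part generates a solution $w_0$ that is unforced on $I$. For it, the
three functions are bounded in $L_2(\Om)$ by $C\|Aw_0\|_2$, where $A$ is the
Stokes operator. By the first bound in (\ref{X}) and the Sobolev inequality in
Lorentz spaces, $\||v|\varphi\|_{2,\om_3}\le cX^{1/3}\|\na\varphi\|_2$ for
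$\varphi$ vanishing on $\pa\Om$. Let $\mathbb P$ be the Leray projection. The
spectral theorem and duality give, for any $\mu>0$,
$$\|Ae^{-\sigma A}\mathbb Pf\|_2\le c\sigma^{-1}\|f\one_{\{|v|\le\mu\}}\|_2
+c\sigma^{-3/2}X^{1/3}D_\mu^{1/2}.$$
We insert this into Duhamel's formula, taking $\mu=2^{-k/2}\la$ on the interval
$]\tau-2^{k+1}T,\tau-2^kT[$, $k\ge1$. There $\sigma$ is comparable to
$2^kT=X^{1/2}\mu^{-2}$. By (\ref{lo}), this interval contributes at most
$c\mu^{3/2}(X^{1/4}+X^{1/3})$. So $\|Aw_0\|_2\le c\la^{3/2}X^{1/3}$ on $I$, and
it remains to multiply by $T^{1/2}$. Lemma \ref{low} is proved.

\medskip
\textsc{Proof of Proposition \ref{weak}} Fix $t_1<0$. Since $v$ is bounded for
$t<t_1$, (\ref{X}) holds on $]t_*,t_1[$ with some $X$. It is enough to find
$X_0$, independent of $t_1$, such that any such $X\ge X_0$ can be replaced by
$X/2$. In Steps 1 and 2, $\la\ge8\la_0$ and $I$ is a $\la$-interval.

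\smallskip
{\it Step 1. From the force to the pressure.} Suppose that, for some
$1<a_0\le3/2$ and $0\le\beta\le1$,
\begin{equation}\label{hyp}
\|f_1\|_{a_0,1}\le CX^\beta\la^{1-3/a_0}.
\end{equation}
Let $0<\vartheta<1$, $1/a=(1-\vartheta)/a_0+\vartheta$, and
$1/l=1-\vartheta/2$. We use Lemma \ref{bl} with $p_1=\pi_1$ and
$p_2=\pi_2+\widetilde p$. Lemma \ref{coer} and interpolation between (\ref{hyp})
and the $L_{1,2}$-bound in (\ref{f1}) give
$$\int\limits_IP_1\,dt\le CT^{\vartheta/2}\|f_1\|_{a,l}
\le CX^{\beta+2\vartheta}\la^{1-3/a}.$$
Lemma \ref{low} and (\ref{rem}) give
$$\int\limits_IP_2^{4/3}dt\le CT^{1/3}(X^{7/6}\la)^{2/3}+C\le CX^{17/18}.$$
Therefore, for all $\mu>0$,
\begin{equation}\label{bmu}
\int\limits_Ib_\mu\,dt\le C\Big[\mu T+\Big(\frac\mu\la\Big)^{3/a-2}\,
\frac{X^{\beta+2\vartheta}}\la+\frac{X^{17/18}}\mu\Big].
\end{equation}

\smallskip
{\it Step 2. A gain of a power of $X$.} By (\ref{f1}), (\ref{hyp}) holds with
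$a_0=3/2$ and $\beta=1$. In that case $3/a-2=\vartheta$, and we take
$\vartheta=10^{-3}$. Let $\la\le\mu\le X^{2/5}\la$ and write $N=N_{\mu/4}$. From
(\ref{sob}), (\ref{X}), and (\ref{bmu}),
$$\mu T\le\frac{X^{0.9}}\la,\qquad
\int\limits_I(D_{\mu/4}+\mu N^{1/3})\,dt\le\frac{cX}\la,\qquad
\int\limits_Ib_{\mu/4}\,dt\le\frac{CX^{1.003}}\la .$$
Apply Lemma \ref{disp} at the level $\mu/4$ with $\gamma=1/6$. Since
$\alpha-\gamma<1/3$, we get $\int_I\mu n_\mu N^{-7/12}dt\le CX^{1.004}/\la$. By
H\"older's inequality,
$$\int\limits_I\mu n_\mu^{1/3}dt\le
\Big(\int\limits_I\frac{\mu n_\mu}{N^{7/12}}\,dt\Big)^{\frac13}
\Big(\int\limits_I\mu N^{1/3}dt\Big)^{\frac7{12}}(\mu T)^{\frac1{12}}
\le\frac{CX^{0.993}}\la .$$
Next, $\|f\one_{\{\mu<|v|\le2\mu\}}\|_{3/2}\le c(\mu n_\mu^{1/3}D_\la)^{1/2}$.
Summing over the at most $c\log X$ levels $\mu=2^k\la\le X^{2/5}\la$, we obtain
$$\|f\one_{\{\la<|v|\le X^{2/5}\la\}}\|_{\frac32,1,\Om\times I}
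\le CX^{1-1/300}/\la .$$
At each time, this function is supported on a set of measure at most
$X\la^{-3}$. The function $f\one_{\{|v|>X^{2/5}\la\}}$ has norm at most $cX/\la$
in the same space, and its support has measure at most $X^{-1/5}\la^{-3}$. The
time support of $f_1$ consists of at most two $\la$-intervals. So H\"older's
inequality in $x$ proves (\ref{hyp}) with
$$\frac1{a_0}=\frac23+\frac1{600},\qquad\beta=1-\frac1{3000}.$$

Now use (\ref{bmu}) with these values, $\mu=\la$, and $\vartheta=1/12000$. Put
$$\delta=\min\{1/6000,\ 1/2-\alpha\},$$
which is positive because $s<4$. Since
$\int_I\la N_\la^\alpha dt\le cX^{\alpha+1/2}/\la$, we find
$\int_Ih_\la dt\le CX^{1-\delta}/\la$. Hence, for any interval
$J\subset]t_*,t_1[$ and any $\la\ge8\la_0$,
\begin{equation}\label{h}
\int\limits_Jh_\la\,dt\le CX^{-\delta}\Big(\frac X\la+X^{1/2}\la|J|\Big).
\end{equation}

\smallskip
{\it Step 3. Improvement of (\ref{X}).} Let $\mu\ge\la\ge64\la_0$. By (\ref{e}),
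$e_{\mu/8}\le cX/\mu$. So Lemma \ref{en} and (\ref{h}) imply
$$\int\limits_J(D_{\mu/4}+h_{\mu/4})\,dt\le
C\Big(\frac X\mu+X^{1/2-\delta}\mu|J|\Big).$$
Lemma \ref{disp} with $\gamma=0$, together with $N_{\mu/4}\le1+X$, now yields
\begin{equation}\label{av}
\frac1{|J|}\int\limits_Jn_\mu\,dt\le
C\log X\Big(\frac{X^{3/2}}{\mu^2|J|}+X^{1-\delta}\Big).
\end{equation}
Given $t\in]t_*,t_1[$, let $J=]t-X^{(1+\delta)/2}\la^{-2},t[$. If
$J\subset]t_*,t_1[$, then (\ref{av}) and (\ref{e}) provide $t'\in J$ with
$$e_\la(t')\le C\la^{-1}X^{1-\delta/2}\log X .$$
Otherwise, this holds with $t'=t_*$. We integrate the inequality of Lemma
\ref{en} from $t'$ to $t$ and use (\ref{h}). The result is
$e_\la(t)\le CX^{1-\delta/3}/\la$. By (\ref{e}), and by Lemma \ref{en} once
more, for all $t$ and $J$,
$$\la^3|\{|v|>2\la\}|\le CX^{1-\delta/3},\qquad
\int\limits_JD_{2\la}\,dt\le
CX^{-\delta/3}\Big(\frac X\la+X^{1/2}\la|J|\Big).$$
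If $X_0$ is large, this is (\ref{X}) with $X/2$ at all levels not below
$128\la_0$. At lower levels, (\ref{X}) with $X/2$ holds for large $X_0$ because
$|\om_3|$ and $\int_Q|\na v|^2dz$ are finite. Proposition \ref{weak} is proved.

\section{Proof of Theorem \ref{main}}

From now on $X$ is fixed, and constants may depend on it. We consider points
$z_1=(x_1,0)$ with $x_1\in\overline\Om$ close to the origin, and small $r$.

Apply the decomposition of Section 4 with $\la=1/r$ and $I=]-r^2,0[$.
Interpolation in (\ref{f1}) gives $\|f_1\|_{9/8,3/2}\le Cr$. From Lemmas
\ref{coer} and \ref{low}, (\ref{rem}), and H\"older's inequality, we get
\begin{equation}\label{sc1}
\big\||\pa_tv|+|\na^2v|+|\na p|\big\|_{\frac98,\frac32,Q(z_1,r)}\le Cr,\qquad
\|p\|_{\frac32,Q(z_1,r)}\le Cr^{4/3}.
\end{equation}
By (\ref{e}), (\ref{sob}), and (\ref{X}), the norms of $v\one_{\{|v|>1/r\}}$ in
$L_{2,\infty}$ and $L_{6,2}$ over $I$ are at most $Cr^{1/2}$. Hence
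$Y(z_1,r)\le C$. The local energy inequality and the multiplicative inequality
then give
\begin{equation}\label{sc2}
\frac1r\int\limits_{Q(z_1,r)}|\na v|^2dz+
\frac1{r^{5/3}}\int\limits_{Q(z_1,r)}|v|^{10/3}dz\le C .
\end{equation}

\begin{lemma}\label{vel}
There are $\varepsilon>0$ and $0<\kappa<1/2$ with the following property. If
$Q(z_1,r)$ as above is standard and
$\int_{Q(z_1,r)}|v|^3dz<\varepsilon r^2$, then
$Y(z_1,\kappa r)<\varepsilon_0/2$.
\end{lemma}
\textsc{Proof} Scale to $r=1$. By (\ref{X}), $v$ is bounded in
$L_{18/7,\infty}(Q(z_1,1))$. So its norm in $L_{18/7,6}$ is at most
$C\varepsilon^{1/6}$. By (\ref{sc2}), the same bound holds for
$f\one_{Q(z_1,1)}$ in $L_{9/8,3/2}$. Let $\widehat w,\widehat\pi$ be generated
by this force. Then $\|\widehat\pi\|_{3/2,Q(z_1,1)}\le C\varepsilon^{1/6}$.
Lemma \ref{loc} for $v-\widehat w$ and (\ref{sc1}) show that $p-\widehat\pi$ is
bounded in $L_{6,3/2}(Q(z_1,1/2))$. Thus
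$$Y(z_1,\kappa)\le C(\kappa^{-2}\varepsilon^{1/4}+\kappa^{1/4}).$$
We choose first $\kappa$ and then $\varepsilon$. Lemma \ref{vel} is proved.

\medskip
{\it Step 1. Blow-up limits.} If $0\in\Om$, let $\Pi=\R^3$. If $0\in\pa\Om$,
rotate the coordinates so that the inner normal is $(0,0,1)$, and let
$\Pi=\{y_3>0\}$. Extend $v$ and $p$ by zero. For $r_k\to0$, put
$$u^k(y,t)=r_kv(r_ky,r_k^2t),\qquad q^k(y,t)=r_k^2p(r_ky,r_k^2t).$$
By (\ref{X}), (\ref{sc1}), and (\ref{sc2}), a subsequence satisfies, for every
$R$,
$$u^k\to u\ \text{ in }L_3,\qquad \na u^k\rightharpoonup\na u\ \text{ in }L_2,
\qquad q^k\rightharpoonup q\ \text{ in }L_{3/2}$$
on $B(0,R)\times]-R^2,0[$, and
\begin{equation}\label{conv}
u^k\to u\quad\text{in }C([-R^2,0];L_2(B(0,R))).
\end{equation}
Indeed, over balls compactly contained in $\Pi$, the space $W^{2,1}_{9/8,3/2}$
is compactly embedded into $C(L_{9/8})$. The bounds in weak $L_3$ and in
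$L_{10/3}$ improve the exponent and control the layer near $\pa\Pi$.

We call any such $u$ a blow-up limit. It vanishes outside $\Pi$ and inherits
(\ref{sc1}) and (\ref{sc2}). The pair $u,q$ is a suitable weak solution in each
cylinder $Q(R)$, where cylinders for $u$ are taken relative to $\Pi$. Also,
\begin{equation}\label{wk}
\la^3|\{|u(\cdot,t)|>\la\}|\le X\qquad(\la>0,\ t\le0).
\end{equation}
Since the origin is singular for $v$, Lemmas \ref{vel} and \ref{eps} imply
\begin{equation}\label{nt}
\int\limits_{Q(1)}|u|^3dz\ge\varepsilon .
\end{equation}

Call $y\in\overline\Pi$ $r$-bad if
$\int_{Q((y,0),r)}|u|^3dz\ge\varepsilon r^2$. Suppose that $y$ is not $r$-bad,
and that $y\in\pa\Pi$ or $\overline B(y,r)\subset\Pi$. Then Lemma \ref{vel}
applies to $u^k$ at suitable points $y^k\to y$. By lower semicontinuity, $u$ and
$q$ satisfy the smallness condition of Lemma \ref{eps} in $Q((y,0),\kappa r)$.

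If $y$ is $r$-bad, then (\ref{sc2}) shows that $|u|>\eta/r$ on a subset of
$Q((y,0),r)$ of measure at least $\eta r^5$, where $\eta>0$ is independent of
$y$ and $r$. By (\ref{wk}), at most $X\eta^{-4}$ such cylinders can be disjoint.
We draw two conclusions. For each $r$, the set of $r$-bad points is bounded.
Moreover, $u$ has finitely many singular points at $t=0$.

\smallskip
{\it Step 2. Choice of the scales.} For each $k\ge2$, choose
$t_k\in]-k^{-4k-1},0[$ at which the bound in (\ref{A}) or (\ref{B}) holds and
$-\Delta p=\Div\Div(v\otimes v)$. The annuli $\{r/k<|x|<kr\}$ with $r=k^{-2i}$,
$i=1,\dots,k$, are disjoint. Over one of them, the integral in (\ref{A}) or
(\ref{B}) at time $t_k$ is at most $C/k$. Let $r_k$ be the corresponding radius,
let $u$ be a blow-up limit along a subsequence, and put $U=u(\cdot,0)$. Since
$t_k/r_k^2\to0$, (\ref{conv}) gives
$$U^k\equiv u^k(\cdot,t_k/r_k^2)\to U\quad\text{in }L_{2,\rm loc}(\R^3).$$

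We claim that
\begin{equation}\label{dd}
\int U\otimes U:\na^2\varphi\,dy=0
\end{equation}
for all $\varphi\in C_0^\infty(\Pi\setminus\{0\})$. We may assume
$U\not\equiv0$. It suffices to show that $P^k=q^k(\cdot,t_k/r_k^2)$ tends to
zero in $L_{1,\rm loc}(\Pi\setminus\{0\})$.

Consider first (\ref{A}). There are $\sigma>0$ and a compact set
$E\not\ni0$ such that, for large $k$, $\sigma\le|U^k|\le1/\sigma$ on a subset of
$E$ of measure at least $\sigma$. The integral in (\ref{A}) is scale invariant.
So $(P^k)^*(y^k)\to0$ at some points $y^k\in E$, and this implies $P^k\to0$ in
$L_{1,\rm loc}$.

In case (\ref{B}), $P^k(r_k+|U^k|)^{-\theta}\to0$ in $L_{3/(2-\theta)}$ on
compact sets not containing the origin. The factor $(r_k+|U^k|)^\theta$ is
locally bounded in the dual space $L_{3/(1+\theta)}$. The claim follows.

\smallskip
{\it Step 3. A limit vanishing at the final time.} Choose $d>0$ so that $u$ has
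no singular points $(y,0)$ with $0<|y|\le2d$. Then (\ref{dd}) holds for all
$\varphi\in C_0^\infty(B(0,2d)\setminus\{0\})$, even if the support meets
$\pa\Pi$.

To see this, note that $|u\cdot\na u|\le C|\na u|$ near a regular point
$(y,0)$ with $y\in\pa\Pi$. Repeated use of Lemma \ref{loc} and the Sobolev
embedding gives $u\in W^{2,1}_{m,3/2}$ near this point for any finite $m$. The
trace space at $t=0$ is the Besov space $B^{2/3}_{m,3/2}$, which is embedded
into $C^{3/5}$ for large $m$. Hence $|U|\le Cy_3^{3/5}$ on the support of
$\varphi$ in $\Pi$. If we cut $\varphi$ off at distance $\sigma$ from $\pa\Pi$,
the error in (\ref{dd}) is $O(\sigma^{1/5})$, and we let $\sigma\to0$.

Now take $\varphi=|y|\,(\chi(y/d)-\chi(y/\sigma))$, where
$\chi\in C_0^\infty(B(0,2))$ equals one on $B(0,1)$ and $\sigma<d/2$. By
(\ref{wk}), $\int_{B(0,R)}|U|^2dy\le CR$ for all $R$. So the two cut-off regions
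contribute to (\ref{dd}) a quantity bounded uniformly in $\sigma$. Since
$U\otimes U:\na^2|y|=|y\times U|^2|y|^{-3}$, we conclude that
$$\int\limits_{B(0,d)}\frac{|y\times U|^2}{|y|^3}\,dy<\infty .$$

The integrand has the critical scaling. So $U_i(y)=i^{-1}U(y/i)$ satisfies
$y\times U_i\to0$ in $L_{2,\rm loc}$ as $i\to\infty$. By (\ref{conv}), there are
$k(i)\ge i$ such that the rescaling of $v(\cdot,0)$ with radius $r_{k(i)}/i$
differs from $U_i$ by at most $1/i$ in $L_2(B(0,i))$. We replace $u$ by a
blow-up limit along these radii. Its final value, again denoted by $U$,
satisfies $y\times U=0$.

Thus $U=\Psi(y)\,y/|y|^3$ with a scalar function $\Psi$. As $\Div U=0$ in
$\R^3$, the function $\Psi$ does not depend on $|y|$. But $U$ is square
integrable near the origin, so $\Psi=0$. We have shown that
\begin{equation}\label{zero}
u(\cdot,0)=0 .
\end{equation}

\smallskip
{\it Step 4. Backward uniqueness.} Apply Step 1 with $r=4/\kappa$. For some
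$R$, no point with $y_3\ge R$ is $r$-bad. Increasing $R$ if necessary, we see
from Lemma \ref{eps} that $u$ and its spatial derivatives are bounded in
$\{y_3>R\}\times]-1,0[$. There the vorticity $\xi=\na\times u$ meets the
conditions of Lemma \ref{bu}. By (\ref{zero}) and part (i), it vanishes in this
set.

For a.a. $t\in]-1,0[$, all points of $\Pi\times\{t\}$ are regular. Every point
of $\Pi$ lies in a ball that is compactly contained in $\Pi$ and has its center
in $\{y_3>R\}$. Part (ii), applied on a short time interval around $t$, shows
that $\xi(\cdot,t)=0$ in $\Pi$. Hence $u(\cdot,t)$ is harmonic in $\Pi$ and has
zero trace on $\pa\Pi$. In the half space case, we extend it by odd reflection.
The mean value property and (\ref{wk}) give $u(\cdot,t)=0$. This contradicts
(\ref{nt}). Theorem \ref{main} is proved.

\section{Application to the initial boundary value problem in a bounded domain}

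Consider (\ref{ns}) in $\Om$ for $t>0$, with a solenoidal initial velocity from
$W^1_2(\Om)$ vanishing on $\pa\Om$. Let $v$ be the strong solution and $]0,T[$
its maximal interval of existence. We normalize the pressure by
$\int_\Om p\,dx=0$.

\begin{theorem}\label{ibvp}
If $T<\infty$, then, for all $0\le s<4$ and all $0\le\theta<5/4$,
$$\limsup_{t\uparrow T}\int\limits_\Om|v|^3
\min\Big\{1,\frac{p^*}{|v|^2}\Big\}^sdx=\infty,\qquad
\limsup_{t\uparrow T}\Big\|\frac p{(1+|v|)^\theta}\Big\|_{\frac3{2-\theta},\Om}
=\infty .$$
\end{theorem}
\textsc{Proof} The energy identity gives
$v\cdot\na v\in L_{9/8,3/2}(\Om\times]0,T[)$. By Lemma \ref{coer} and a cut-off
in time, $v$ and $p$ have the required differentiability up to $t=T$. The local
energy inequality holds as an identity. So $v$ and $p$ form a suitable weak
solution in $Q((x_0,T),r)$ for every $x_0\in\overline\Om$ and small $r$.

Suppose that one of the two upper limits is finite. After translation and
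scaling, Theorem \ref{main} applies in each of these cylinders. So $v$ is
bounded in $\Om$ near $t=T$. A bounded strong solution can be continued beyond
$T$, which contradicts the definition of $T$. Theorem \ref{ibvp} is proved.

\end{document}
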